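\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Lifting problem in small degrees]{A short proof of the Kala--Yatsyna theorem on the lifting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kala and Yatsyna determined which totally real fields of degree $1,2,3,4,5$ or $7$ with principal codifferent carry a universal quadratic form with coefficients in $\Z$. We give a short proof of their theorem that needs no zeta functions, tables of number fields, genus theory or computer calculations. It treats the degrees from $4$ to $7$ together, and so covers degree $6$ as well.
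\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

A positive definite quadratic form is universal over a totally real number field $K$ if it represents every totally positive algebraic integer of $K$. Lagrange's sum of four squares has this property over $\Q$, and Maa\ss\ \cite{Ma} found that three squares are enough over $\Q(\sqrt5)$. By a theorem of Siegel \cite{Si}, no sum of squares is universal over any other totally real field. The \emph{lifting problem} asks what happens when sums of squares are replaced by arbitrary \emph{$\Z$-forms}, that is, positive definite forms $\sum_{i\le j}a_{ij}x_ix_j$ with $a_{ij}\in\Z$.

Kala and Yatsyna \cite[Theorem 1.2]{KY1} answered this for fields of degree $1,2,3,4,5$ or $7$ with principal codifferent. We give a simpler proof of both halves of their theorem, and add degree $6$.

\begin{theorem}\label{thm:1}
Let $K$ be a totally real number field of degree at most $7$ whose codifferent is principal. If some $\Z$-form is universal over $K$, then $K$ is $\Q$, $\Q(\sqrt5)$ or $\Q(\zeta_7+\zeta_7^{-1})$.
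\end{theorem}

\begin{theorem}\label{thm:2}
Over each of these three fields, $x^2+y^2+z^2+w^2+xy+xz+xw$ is universal.
\end{theorem}

Every quadratic field has principal codifferent, so Theorem \ref{thm:1} also contains the solution for real quadratic fields \cite[Theorem 1.1]{KY1}.

The proof in \cite{KY1} uses lattices of $E$-type and Siegel's formula for $\zeta_K(-1)$ to bound the discriminant. The fields below the bound are taken from tables, and a quartic and a quintic field are then excluded by computer. Kala--Melistas \cite{KM} extended the discriminant bound to some fields of other degrees. The hypothesis on the codifferent was removed by Kim--Lee \cite{KL} for cubic and biquadratic fields, and by Kala--Yatsyna \cite{KY2} in degrees at most $5$ through a large computer search. We keep that hypothesis, and do not reprove these extensions.

As for Theorem \ref{thm:2}, the case of $\Q(\sqrt5)$ is due to Deutsch \cite{De}. The cubic case is deduced in \cite{KY1} from the fact that the form has class number one, together with local calculations. Dole\v z\'alek \cite{Do} gave another proof, by showing that a quaternion order is a principal ideal domain; it uses Minkowski's theorem and a separate study of the primes of norms $7$, $8$ and $13$.

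\medskip

Our proof of Theorem \ref{thm:1} does not bound the discriminant. It shares its first step with \cite{KY1}: totally positive integers of minimal twisted trace are units. We prove this from scratch in Section \ref{s:3}. In Section \ref{s:4} we choose an integral basis that is orthonormal for a twisted trace form, and show that any three basis elements satisfy a relation
\[
\frac1a\pm\frac1b\pm\frac1c=0.
\]
The main tool is the identity behind Heron's formula for the area of a triangle. Among four real numbers with distinct absolute values, these relations cannot all hold. So the degree is at most $3$, and the remaining cases take a few lines.

Theorem \ref{thm:2} is proved in Section \ref{s:5} by finding one short vector in one lattice. Apart from basic algebraic number theory, the whole paper relies on two classical facts about lattices, stated as Theorems \ref{thm:bl} and \ref{thm:sig}.

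\section{Preliminaries}\label{s:2}

Let $K$ be a totally real field of degree $d$, with ring of integers $\co_K$, discriminant $D_K$, norm $\Nm$ and trace $\Tr$. We write $\alpha\succ0$ if $\sigma(\alpha)>0$ for all embeddings $\sigma\colon K\to\R$, and put $\co_K^+=\{\alpha\in\co_K:\alpha\succ0\}$. Thus a $\Z$-form $Q$ in $r$ variables is universal over $K$ if $\co_K^+\subset Q(\co_K^r)$. Its bilinear form $B_Q$ is normalized by $B_Q(v,v)=Q(v)$, so that $2B_Q$ is integral on $\Z^r$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\Tr(\gamma)\ge d\,\Nm(\gamma)^{1/d}\qquad\text{for }\gamma\succ0.
\end{equation}

The \emph{signature} of $\alpha\in K^\times$ is $(\sgn\sigma(\alpha))_\sigma\in\{\pm1\}^d$. By Dirichlet's unit theorem, the group of units modulo squares has order $2^d$. Hence $K$ has units of all signatures if and only if all its totally positive units are squares.

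The \emph{codifferent} is $\co_K^\vee=\{\gamma\in K:\Tr(\gamma\co_K)\subset\Z\}$. If $\co_K=\Z[\theta]$ and $f$ is the minimal polynomial of $\theta$, then $\co_K^\vee=f'(\theta)^{-1}\co_K$. For $\gamma\in K$, the bilinear form $\Tr(\gamma xy)$ on $\co_K$ has determinant $\Nm(\gamma)D_K$. It is positive definite if $\gamma\succ0$, and it is \emph{unimodular} (integral, of determinant $\pm1$) if $\co_K^\vee=\gamma\co_K$.

\begin{theorem}[Blichfeldt \cite{Bl}]\label{thm:bl}
For every positive definite real symmetric $n\times n$ matrix $M$ there is a non-zero $v\in\Z^n$ such that
\[
v^TMv\le b_n(\det M)^{1/n},\qquad\text{where } b_n=\frac2\pi\,\Gamma\Bigl(2+\frac n2\Bigr)^{2/n}.
\]
\end{theorem}

The values that we need, rounded up, are as follows.
\[
\begin{array}{c|ccccccccc}
n&1&2&3&4&5&6&7&8&12\\ \hline
b_n&1.13&1.28&1.42&1.56&1.70&1.84&1.98&2.11&2.64
\end{array}
\]
In particular, $b_n^2<n$ for $2\le n\le7$, and $b_n<2$ for $n\le7$. By the second inequality, a positive definite unimodular lattice of rank $n\le7$ has a vector of length $1$. Such a vector splits off orthogonally, so by induction the lattice has an orthonormal basis.

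\begin{theorem}[{\cite[Chapter V, \S2.1]{Se}}]\label{thm:sig}
Let $B$ be a unimodular symmetric bilinear form on $\Z^n$ such that $B(v,v)$ is even for all $v$. If $B$ has $n_+$ positive and $n_-$ negative eigenvalues, then $8\mid n_+-n_-$.
\end{theorem}

\section{Elements of minimal trace}\label{s:3}

For $\gamma\in K$ with $\gamma\succ0$, call $\alpha\in\co_K^+$ \emph{$\gamma$-minimal} if $\Tr(\gamma\alpha)\le\Tr(\gamma\beta)$ for all $\beta\in\co_K^+$. Such elements exist, since these traces are positive rational numbers with a common denominator.

The next lemma is due to Kala and Yatsyna \cite[4.4--4.6]{KY1}; we include a complete proof. The determinant estimate in a) is Kitaoka's \cite[Chapter 7]{Ki}, and the descent in c) goes back to Siegel \cite{Si}.

\begin{lemma}\label{lem:min}
Suppose that $d\le7$ and that a $\Z$-form $Q$ is universal over $K$. Then:

a) For every $\gamma\succ0$, all $\gamma$-minimal elements are squares.

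b) All totally positive units are squares, and so $K$ has units of all signatures.

c) For every $\gamma\succ0$, all $\gamma$-minimal elements are units.
\end{lemma}

\begin{proof}
a) Let $\alpha=Q(v)$ be $\gamma$-minimal, where $v\in\co_K^r$, and put $m=\Tr(\gamma\alpha)$. Let $x_1,\dots,x_k$ be a $\Z$-basis of the additive group generated by the coordinates of $v$; here $1\le k\le7$. Write $v=\sum x_iw_i$ with $w_i\in\Z^r$. The rows of the matrix with columns $w_1,\dots,w_k$ generate $\Z^k$, so the $w_i$ are linearly independent. Hence the $k\times k$ matrices
\[
A=\bigl(\Tr(\gamma x_ix_j)\bigr),\qquad B=\bigl(B_Q(w_i,w_j)\bigr)
\]
are both positive definite. For non-zero $y\in\Z^k$ we have $y^TAy\ge m$, as $(\sum y_ix_i)^2\in\co_K^+$, and $y^TBy=Q(\sum y_iw_i)\ge1$. Applying the inequality of means to the eigenvalues of $AB$, which are positive, and then Theorem \ref{thm:bl} to $A$ and $B$, we get
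\[
m=\tr(AB)\ge k(\det A)^{1/k}(\det B)^{1/k}\ge \frac{k}{b_k^2}\,m.
\]
This forces $k=1$. So $\alpha=Q(w_1)x_1^2$, and $Q(w_1)=1$ by minimality.

b) By \eqref{eq:amgm}, a totally positive unit $\varepsilon$ is $\varepsilon^{-1}$-minimal, so a) applies.

c) Let $\alpha=x^2$ be $\gamma$-minimal, and choose a unit $\varepsilon$ with $\varepsilon x\succ0$. Then $\varepsilon^{-1}x\in\co_K^+$. Putting $\gamma'=\gamma\varepsilon^{-1}x$, we therefore have $\Tr(\gamma'\beta)\ge\Tr(\gamma\alpha)=\Tr(\gamma'\varepsilon x)$ for all $\beta\in\co_K^+$. Thus $\varepsilon x$ is $\gamma'$-minimal, and its norm is $\Nm(\alpha)^{1/2}$. Repeating this, we find that $\Nm(\alpha)^{1/2^j}$ is an integer for every $j$, and so $\Nm(\alpha)=1$.
\end{proof}

\section{An orthonormal basis of units}\label{s:4}

In this section we assume that $d\le7$, that $\co_K^\vee$ is principal, and that a $\Z$-form $Q$ in $r$ variables is universal over $K$. By Lemma \ref{lem:min}b), we can write $\co_K^\vee=\delta\co_K$ with $\delta\succ0$. Put
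\[
t(x)=\Tr(\delta x).
\]
The values of $t$ on $\co_K^+$ are positive integers, so $t$ is at least $n$ on a sum of $n$ elements of $\co_K^+$.

The bilinear form $t(xy)$ on $\co_K$ is positive definite and unimodular. By Section \ref{s:2}, $\co_K$ has an orthonormal $\Z$-basis $e_1,\dots,e_d$. (Yatsyna \cite{Ya} used the structure of such unimodular lattices to find elements of trace $1$ in the codifferent.) The solutions $x\in\co_K$ of $t(x^2)=1$ form the set $E=\{\pm e_1,\dots,\pm e_d\}$.

We first show that short vectors of this lattice are units, apart from one kind of exception.

\begin{lemma}\label{lem:short}
a) If $\alpha\in\co_K^+$ and $t(\alpha)=1$, then $\alpha$ is a unit.

b) Every non-zero non-unit $x\in\co_K$ has an associate $\alpha\in\co_K^+$ with $2\le t(\alpha)<t(x^2)$.

c) All the elements $e_i$ and $e_i\pm e_j$ with $i\neq j$ are units.
\end{lemma}

\begin{proof}
a) Such an $\alpha$ is $\delta$-minimal, so Lemma \ref{lem:min}c) applies.

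b) Choose a unit $\varepsilon$ with $\varepsilon x\succ0$, put $\gamma=\delta\varepsilon x$, and let $u$ be $\gamma$-minimal. By Lemma \ref{lem:min}c), $u$ is a unit, and the non-unit $\varepsilon^{-1}x\in\co_K^+$ is not $\gamma$-minimal. Hence $\alpha=u\varepsilon x$ satisfies
\[
t(\alpha)=\Tr(\gamma u)<\Tr(\gamma\varepsilon^{-1}x)=t(x^2),
\]
and $t(\alpha)\ge2$ by a).

c) These elements $x$ are non-zero and have $t(x^2)\le2$, so this follows from b).
\end{proof}

\begin{lemma}\label{lem:three}
Let $a,b,c\in E$ be pairwise orthogonal. If $a+b+c$ is not a unit, then $1/a+1/b+1/c=0$.
\end{lemma}

\begin{proof}
Put $x=a+b+c$. As $t(x^2)=3$, Lemma \ref{lem:short}b) gives $x=\varepsilon\alpha$, where $\varepsilon$ is a unit, $\alpha\in\co_K^+$ and $t(\alpha)=2$. By universality, $\alpha=Q(\sum e_iw_i)$ with $w_i\in\Z^r$, and by orthonormality, $\sum Q(w_i)=t(\alpha)=2$. So either just one $w_i$ is non-zero, or there are exactly two non-zero vectors $w_i,w_j$, and $Q(w_i)=Q(w_j)=1$. Accordingly,
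\[
\alpha=e_i^2+e_i^2\qquad\text{or}\qquad\alpha=e_i^2+\kappa e_ie_j+e_j^2,
\]
where $\kappa=2B_Q(w_i,w_j)$ is an integer with $|\kappa|\le2$ by the Cauchy--Schwarz inequality.

If $\alpha$ were a sum of two non-zero squares, then $x^2=\varepsilon^2\alpha^2$ would be a sum of four elements of $\co_K^+$, contrary to $t(x^2)=3$. If $\kappa=\pm2$, then $\alpha=(e_i\pm e_j)^2$ would be a unit. So $\kappa=\pm1$, that is, $\alpha=e^2+ef+f^2$ with orthogonal $e,f\in E$. The non-zero integers
\[
a'=\varepsilon e(e+f),\qquad b'=\varepsilon f(e+f),\qquad c'=-\varepsilon ef
\]
satisfy $a'+b'+c'=x$ and $1/a'+1/b'+1/c'=0$. Therefore $x^2=a'^2+b'^2+c'^2$, and $t(x^2)=3$ shows that $a',b',c'\in E$. Comparing coordinates in $a'+b'+c'=a+b+c$, we see that $a',b',c'$ are $a,b,c$ in some order.
\end{proof}

The following lemma is a classical consequence of quadratic reciprocity in $K$ (cf.\ \cite[Chapter VIII]{He}). In our setting it follows directly from Theorem \ref{thm:sig}.

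\begin{lemma}\label{lem:disc}
If $S,P\in\co_K$ and $\Delta=S^2-4P$ is a unit, then $\Delta$ is a square.
\end{lemma}

\begin{proof}
Let $G=\left(\begin{smallmatrix}2&S\\S&2P\end{smallmatrix}\right)$, so that $\det G=-\Delta$. For a unit $\eta$, consider the form $t(\eta\,v^TGw)$ on $\co_K^2\cong\Z^{2d}$. It is unimodular because $t(v^Tw)$ is unimodular and $\eta G\in\mathrm{GL}_2(\co_K)$. It is even because $v^TGv\in2\co_K$. Over $\R$ it is the orthogonal sum of the $d$ planes with Gram matrices $\sigma(\delta\eta G)$. Such a plane is indefinite if $\sigma(\Delta)>0$, and definite with the sign of $\sigma(\eta)$ if $\sigma(\Delta)<0$. So Theorem \ref{thm:sig} gives
\[
2\sum_{\sigma:\ \sigma(\Delta)<0}\sgn\sigma(\eta)\equiv0\pmod 8 .
\]
The signature of $\eta$ is arbitrary, and changing one sign in the sum would change the left-hand side by $4$. Hence the sum is empty. Thus $\Delta\succ0$, and $\Delta$ is a square by Lemma \ref{lem:min}b).
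\end{proof}

\begin{prop}\label{prop:rel}
If $a,b,c\in E$ are pairwise orthogonal, then $1/a\pm1/b\pm1/c=0$ for some choice of the two signs.
\end{prop}

\begin{proof}
Suppose not. Then the four elements $a\pm b\pm c$ are units by Lemma \ref{lem:three}. Put
\[
S=a^2+b^2+c^2,\qquad P=a^2b^2+b^2c^2+c^2a^2 .
\]
Heron's identity
\[
(a+b+c)(a+b-c)(a-b+c)(a-b-c)=S^2-4P
\]
and Lemma \ref{lem:disc} show that $S^2-4P$ is a square. So the roots $z_1,z_2$ of $X^2-SX+P$ lie in $\co_K$. They are totally positive, since their sum and product are. As $t(z_1)+t(z_2)=t(S)=3$, we may assume that $t(z_1)=1$ and $t(z_2)=2$. Then $z_1$ is a unit by Lemma \ref{lem:short}a), and so
\[
z_2=\frac{a^2b^2}{z_1}+\frac{b^2c^2}{z_1}+\frac{c^2a^2}{z_1}
\]
is a sum of three elements of $\co_K^+$. This contradicts $t(z_2)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Regard $K$ as a subfield of $\R$. The numbers $\rho_i=1/|e_i|$ are distinct, and we order the basis so that $\rho_1<\dots<\rho_d$. For each $j\ge3$, Proposition \ref{prop:rel} applied to $e_1,e_2,e_j$ gives $\rho_j=\rho_1+\rho_2$. Hence $d\le3$.

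Let $d=2$ or $3$. As in \cite{KL}, we finish by reading off a minimal polynomial from its values. The irrational number $x=e_1/e_2$ generates $K$, and $x$ and $x\pm1$ are units by Lemma \ref{lem:short}c). So its minimal polynomial $f$ satisfies $f(0),f(1),f(-1)\in\{\pm1\}$.

If $d=2$, these conditions give $f=X^2\pm X\pm1$. The discriminant of $f$ is positive, so it equals $5$, and $K=\Q(\sqrt5)$.

If $d=3$, we can assume that $f(0)=-1$ after replacing $x$ by $-x$ if necessary. The four choices of $f(1)$ and $f(-1)$ then give
\[
X^3+X^2-1,\qquad X^3-X-1,\qquad X^3+X^2-2X-1,\qquad X^3+2X^2-X-1 .
\]
The first two have discriminant $-23$, and so have non-real roots. The last two are the minimal polynomials of $\zeta_7+\zeta_7^{-1}$ and of its inverse.
\end{proof}

\section{Existence of universal forms}\label{s:5}

Now let $K=\Q(\theta)$, where $\theta=\zeta_p+\zeta_p^{-1}$ and $p=3,5$ or $7$. These are the three fields of Theorem \ref{thm:1}. We have $\co_K=\Z[\theta]$ \cite[Proposition 2.16]{Wa}, and the minimal polynomials of $\theta$ are
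\[
X+1,\qquad X^2+X-1,\qquad X^3+X^2-2X-1 .
\]
Hence $D_K=1,5,49$, respectively, and in each case $D_K<2d^d$. The polynomials are irreducible modulo $2$, so $2$ is a prime element of $\co_K$.

Each of the fields has units of all signatures. For $d=1$ this is clear, and for $d=2$ the units $-1,\theta$ have signatures $(-,-)$, $(+,-)$. For $d=3$ the conjugates of $\theta$ are approximately $1.25$, $-0.45$, $-1.80$, so the units $-1,\theta,\theta+1$ have the independent signatures $(-,-,-)$, $(+,-,-)$, $(+,+,-)$. Thus totally positive units are squares, and $\co_K^\vee=\delta\co_K$ with $\delta\succ0$ and $\Nm(\delta)=1/D_K$.

We use the lattice from the classical geometric proof of the four-square theorem (see \cite{Da}, and \cite{Do} for related lattices over number fields), and measure its vectors by a twisted trace.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $Q$ be the form in the theorem. For $v=(x,y,z,w)\in\co_K^4$ we have
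\[
4Q(v)=X_1^2+X_2^2+X_3^2+X_4^2,\qquad (X_1,X_2,X_3,X_4)=(x,\,x+2y,\,x+2z,\,x+2w).
\]
So $Q$ is positive definite, and its Gram matrix has determinant $8^2/4^4=1/4$. The quadruples $(X_i)$ that occur are exactly those whose entries are all congruent modulo $2$. Passing from such a quadruple to $(X_1+X_2,X_1-X_2,X_3+X_4,X_3-X_4)$ preserves this condition and doubles the value of $Q$. As $2$ is prime, it therefore suffices to represent every $\alpha\in\co_K^+$ that is coprime to $2$.

Choose $g,h\in\co_K$ with $g^2+h^2\equiv-1\pmod\alpha$. This is possible modulo each prime ideal dividing $\alpha$ by the pigeonhole principle, and then modulo $\alpha$ by Hensel's lemma and the Chinese remainder theorem. The congruences
\[
X_1\equiv gX_3+hX_4,\qquad X_2\equiv hX_3-gX_4\pmod\alpha
\]
define a subgroup $\Lambda$ of vectors $v\in\co_K^4$, of index at most $\Nm(\alpha)^2$. For $v\in\Lambda$ we have $\alpha\mid4Q(v)$, and hence $\alpha\mid Q(v)$.

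Consider the positive definite form $q(v)=\Tr(\delta\alpha^{-1}Q(v))$ on $\co_K^4\cong\Z^{4d}$. Its Gram matrix is the Kronecker product of those of $Q$ and of $\Tr(\delta\alpha^{-1}xy)$, so it has determinant $4^{-d}\Nm(\alpha)^{-4}$. The determinant of $q$ on $\Lambda$ is thus at most $4^{-d}$, and Theorem \ref{thm:bl} gives a non-zero $v\in\Lambda$ with
\[
q(v)\le b_{4d}/\sqrt2<2 .
\]
Now $\beta=Q(v)/\alpha$ lies in $\co_K^+$, so the positive integer $\Tr(\delta\beta)=q(v)$ equals $1$. By \eqref{eq:amgm}, $\Nm(\beta)\le D_K/d^d<2$. Hence $\beta$ is a totally positive unit, so $\beta=u^2$ for a unit $u$, and $\alpha=Q(u^{-1}v)$.
\end{proof}

\end{document}
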